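\documentclass[aps,prx,reprint,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\vac}{\ket{\mathbf 0}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbb I}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Thermal state preparation in doubly logarithmic depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Processors with all-to-all connectivity can run many gates at once, but they tolerate only a limited number of gate layers. For purified Gibbs states of general spin chains, the best proven depth has been polylogarithmic in the number of sites $n$ and the inverse error $1/\varepsilon$. We reduce it exponentially. For every finite-range chain and every inverse temperature $\beta$, we construct a circuit of one- and two-qubit gates that prepares the purified Gibbs state in depth $C\log\log(n/\varepsilon)+c(\beta)$, where $C$ is an absolute constant. The circuit uses no measurements. Its size and its classical compilation time are nearly linear in $n$, and the Hamiltonian enters only through single-qubit gates of a fixed layout. We prove a matching lower bound for the transverse-field Ising chain. In any spatial dimension, the same construction prepares high-temperature purifications and implements constant-time Hamiltonian evolution in depth $O(\log\log(n/\varepsilon))$.
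\end{abstract}

\maketitle

\section{Introduction}

A finite-temperature simulation on a quantum computer begins by preparing a Gibbs state, and every layer spent on this stage is lost to the calculation that follows. A useful form of the input is the canonical purification, also called the thermofield double. A unitary circuit for this state can be inverted and used in amplitude estimation, and it gives access to correlators between the two registers. We ask how shallow such a circuit can be when any two qubits may interact, as in trapped-ion processors.

T\"uys\"uz \emph{et al.} recently addressed this setting with PP-VarQITE, which sets the angles of a variational purification by classical Pauli propagation~\cite{Tuysuz}. Their circuits use $2n$ qubits and have been run on hardware for nearly 50 sites. With $L$ variational layers, the two-qubit depths are $n+4L$ for the Ising chain, $2n+8L-4$ for the frustrated $J_1$--$J_2$ chain, and about $\sqrt n+16L$ for the square-lattice Ising model. Each ansatz is designed for its model, and its accuracy is assessed numerically through energies and correlators.

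Algorithms with a proven error reach polylogarithmic depth. Bergamaschi and Chen prepare the purification of any finite-range chain, at any fixed temperature, with nearest-neighbor gates in depth $\mathrm{polylog}(n/\varepsilon)$~\cite{BC}. Polylogarithmic depth also follows from rapid mixing for the mixed state~\cite{Kim}, and from local recovery maps under locality assumptions~\cite{Hakoshima}. If only the mixed state is wanted, a chain can be prepared by drawing a constant-depth circuit from a correlated classical ensemble~\cite{PSBM}. That method does not supply a unitary for the purification, and the classical sampling is not counted in its depth.

Doubly logarithmic depths are known in two related problems. Normal matrix product states (MPS) of fixed bond dimension can be prepared in depth $O(\log\log(n/\varepsilon))$ with measurements and feedback~\cite{Malz}. Thermal purifications fall outside this result because the bond dimension they require generally grows with $n/\varepsilon$. Parallel Hamiltonian simulation has depth polynomial in $\log\log(1/\varepsilon)$, but its depth also grows polynomially with the norm of the Hamiltonian, which is extensive on a lattice~\cite{ZWY}. For constant-time lattice evolution, the best depth known to us is logarithmic in $n$~\cite{HHKL,Shen}.

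In this work, we prove that depth $C\log\log(n/\varepsilon)+c(\beta)$ suffices for the purification of every finite-range chain at every temperature. We also show that the dependence on $n$ and $\varepsilon$ is optimal up to the value of $C$. The result covers both chain models of Ref.~\cite{Tuysuz} and bounds the error of the entire state. As in that work, all gates are computed classically and one layout serves a whole range of temperatures. The method extends to high temperatures and to real-time evolution in every dimension. These are asymptotic statements, and they require a polylogarithmic number of work qubits per site.

Our construction has two parts. First, a unitary that is an average of random Pauli strings, up to a factor of two, can be implemented in essentially the depth needed to draw one string on a parallel classical computer. Second, a renormalization step rewrites a weak local evolution as a few layers of such unitaries and a residual evolution that is exponentially weaker. The step can be iterated, and only its last three rounds contribute appreciably to the depth.

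\section{Preliminaries}

\subsection{Thermal purification and circuit model}

We consider $n\ge2$ qubits on a box in $\mathbb Z^D$ with open boundaries and measure distances in the maximum norm. A Hamiltonian of range $R$ has the form $H=\sum_xh_x$, where $h_x$ is Hermitian, acts within distance $R$ of $x$, and satisfies $\|h_x\|\le1$. No translation invariance is assumed. With $\ket\Phi$ the product of $n$ physical--ancilla Bell pairs, the target is the unit vector
\begin{equation}
 \ket{\Psi_\beta}\propto(e^{-\beta H/2}\otimes\id)\ket\Phi .
\end{equation}
Its physical marginal is $\rho_\beta=e^{-\beta H}/\Tr e^{-\beta H}$.

A circuit layer consists of arbitrary one- and two-qubit gates on disjoint qubits, with no geometric restriction. A circuit prepares a state to error $\varepsilon\le1/2$ if its output on $\vac$ is within $\varepsilon$ in norm of that state, up to a phase and with all work qubits in $\ket0$. It implements a unitary to error $\varepsilon$ if the same bound holds for every input state. We write $\log$ for the base-two logarithm.

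We use one nonelementary property of chains, proved in Corollary~I.2 of Ref.~\cite{BC}, which builds on Ref.~\cite{KK} and extends Araki's theorem~\cite{Araki}. Consider an open chain with $q$ qubits per site and nearest-neighbor terms of norm at most one. There are constants $\alpha,\mu>0$, depending only on $\beta$ and $q$, such that
\begin{equation}
 |\langle OO'\rangle_\beta-\langle O\rangle_\beta\langle O'\rangle_\beta|
 \le\alpha\|O\|\|O'\|e^{-\mu l}
 \label{eq:cluster}
\end{equation}
for operators supported on intervals at distance $l$.

\subsection{Pauli series and samplers}

Let $\mathcal P$ be the group of Pauli strings with phases $\pm1,\pm\ii$. Separating real and imaginary parts and absorbing signs, we expand an operator-valued power series as $F(t)=\sum_{p\ge0}\sum_{P\in\mathcal P}f_{P,p}t^pP$ with the smallest possible coefficients $f_{P,p}\ge0$. The norm
\begin{equation}
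 \|F\|_s=\sum_{P,p}f_{P,p}\,s^p
\end{equation}
is submultiplicative and bounds $\|F(t)\|$ for $|t|\le s$. For a constant operator on $w$ qubits, the Cauchy--Schwarz inequality gives
\begin{equation}
 \|F\|_s\le2^{w+1}\|F\|.
 \label{eq:l1}
\end{equation}
Adjoints of series are taken coefficient by coefficient.

A \emph{sampler} for $F$, of weight $\lambda$ and radius $s$, is a random pair $(P,p)$ with $P\in\mathcal P\cup\{0\}$ such that
\begin{equation}
 F(t)=\lambda\,\Ex\bigl[(t/s)^pP\bigr].
\end{equation}
Such a sampler exists exactly when $\lambda\ge\|F\|_s$. Unbiased estimators of this kind underlie Monte Carlo Pauli propagation~\cite{Rall}.

We fix an integer cutoff $\Lambda$, which will be of order $\log^2(n/\varepsilon)$, and call a quantity \emph{negligible} if it is at most $\Lambda^{O(1)}2^{-\Lambda}$. Replace every outcome with $p>\Lambda$ by $P=0$. The sampler has \emph{depth} $d$ if a Boolean circuit of fan-in two and depth $d$, fed with independent biased bits, produces the resulting distribution up to a negligible total-variation error.

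\section{Coherent Pauli sampling}

\subsection{From samplers to quantum circuits}

Running a sampler on a superposition of its random bits implements a linear combination of unitaries. At weight two, a single round of oblivious amplitude amplification~\cite{BCCKS} makes this implementation deterministic.

\begin{lemma}\label{lem:circuit}
Suppose that a unitary on $w$ qubits has a sampler of weight $2$ and depth $d$. Then it is implemented to error $\Lambda^{O(1)}2^{-\Lambda/2}$ by a circuit of depth $O(d+\log w)$ and size $(2^dw)^{O(1)}$. The biases enter only through single-qubit rotations.
\end{lemma}

The advantage of this representation is that Pauli strings can be multiplied in parallel. A Dyson series of order $\Lambda$ therefore has a sampler of depth $O(\log\Lambda)$, although applying its factors in sequence would take depth at least $\Lambda$. Parallel evaluation of a truncated series is also the idea behind Ref.~\cite{ZWY}. Appendix~\ref{app:samplers} gives the rules for combining samplers and proves Lemma~\ref{lem:circuit}.

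\subsection{One renormalization step}

The weight of a Dyson series grows exponentially with the number of sites, so Lemma~\ref{lem:circuit} does not apply directly to large blocks. We first have to make the evolution weak.

We allow each lattice point to be a cell of at most $\kappa\le\Lambda$ qubits. A \emph{generator} of range $R$ is a sum $B(t)=\sum_xB_x(t)$ of power series, where $B_x$ acts within distance $R$ of the cell $x$. Its evolution solves $\dot E=BE$ with $E(0)=\id$ and need not be unitary.

\begin{lemma}\label{lem:step}
There are constants $a$ and $m_{\min}\ge16$, depending only on $D$, with the following property. Let $m_{\min}\le m\le\Lambda$ be an integer, let $2\le s\le4$, and let $B$ have range $m$ with $\|B_x\|_s\le m^{-a}$. Then there are a unitary $W$ and a generator $B^+$ of range $m^4$, with evolution $E^+$, such that
\begin{equation}
 E(1)\vac\propto W E^+(1)\vac,\qquad
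 \|B_x^+\|_{s^+}\le e^{-\sqrt m},
\end{equation}
where $s^+=se^{-1/\sqrt m}$. The unitary $W$ has $7^D$ layers, each made of gates on disjoint cubes of side at most $m^3$.

If the $B_x$ have samplers of weight $m^{-a}$ and depth $d$, then the gates of $W$ have samplers of weight $2$, and the $B_x^+$ have samplers of weight $e^{-\sqrt m}$ at radius $s^+$. All of these have depth $d+O(\log\Lambda)$.

If every $B_x$ is anti-Hermitian, we can instead achieve $E(1)=WE^+(1)$ with anti-Hermitian $B_x^+$ and the same bounds.
\end{lemma}

Each cube contains $m^{O(1)}$ terms of strength $m^{-a}$, so every gate of $W$ is close to the identity. We choose these gates to reproduce the state through order $t^m$. The lower Taylor coefficients of the residual generator can then be deleted term by term, which a sampler does by inspecting $p$. The proof is in Appendix~\ref{app:step}.

The arrangement of the cubes follows the decomposition of Haah \emph{et al.}~\cite{HHKL} and the patching of Brand\~ao and Kastoryano~\cite{BK}. Repeatedly transforming a perturbation into a much weaker one is familiar from stability proofs for gapped phases~\cite{BHM}. What we add is a form of this step that applies to nonunitary evolution and preserves shallow samplers.

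\subsection{Iteration}

After a step of order $m$, the hypothesis of Lemma~\ref{lem:step} holds at an order close to $e^{\sqrt m/a}$. The orders thus grow as a tower of exponentials, and we stop at order $\Lambda$, where the residual evolution can be dropped. The last three steps are implemented with Lemma~\ref{lem:circuit}. All earlier gates act on so few qubits that generic synthesis suffices. Appendix~\ref{app:iterate} turns this into the following statement.

\begin{proposition}\label{prop:weak}
For all $D$ and $R$ there is an $\eta>0$, independent of $\kappa$, with the following property. Let $B$ be a generator of range $R$ on at most $n$ cells with $\|B_x\|_4\le\eta$. Then the normalized state $E(1)\vac$ is prepared to error $\varepsilon$ in depth
\begin{equation}
 C\log\log(n/\varepsilon)+c,
\end{equation}
where $C=C(D)$ and $c=c(D,R,\kappa)$. The number of qubits and gates is at most $cn\log^C(n/\varepsilon)$, as is the classical time needed to compute the gates from the Taylor coefficients of the $B_x$. Only single-qubit gates depend on $B$. If every $B_x$ is anti-Hermitian, the unitary $E(1)$ is implemented with the same resources.
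\end{proposition}

\section{Depth bounds for thermal states}

\subsection{Spin chains at every temperature}

\begin{theorem}\label{thm:chain}
There is an absolute constant $C$ with the following property. For every $R$ and $\beta<\infty$ there is a constant $c=c(R,\beta)$ such that, for every chain Hamiltonian of range $R$, the state $\ket{\Psi_\beta}$ is prepared to error $\varepsilon$ in depth at most
\begin{equation}
 C\log\log(n/\varepsilon)+c .
\end{equation}
The number of qubits, the number of gates, and the classical compilation time are at most $cn\log^C(n/\varepsilon)$. A single layout serves all such Hamiltonians and all inverse temperatures in $[0,\beta]$, with only its single-qubit gates changing.
\end{theorem}

At low temperatures, the generator $-\beta H/2$ is too strong for Proposition~\ref{prop:weak}. In Appendix~\ref{app:chain}, we show that
\begin{equation}
 \ket{\Psi_\beta}\propto V\Omega\,E(1)\vac .
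 \label{eq:reduction}
\end{equation}
Here $V$ and $\Omega$ are layers of unitaries on a bounded number of sites, and $E$ is generated by an arbitrarily weak generator of range three on cells of bounded size. The cell size depends on $\beta$. Since neither $\eta$ nor $C$ depends on the cell size, the temperature affects only the additive part of the depth.

\subsection{Lattices and real-time evolution}

\begin{theorem}\label{thm:lattice}
For all $D$ and $R$ there is a $\beta_0>0$ such that the following holds for every Hamiltonian of range $R$.

(a) For $\beta\le\beta_0$, the conclusions of Theorem~\ref{thm:chain} hold with constants depending only on $D$ and $R$.

(b) For $T\ge1$ and $|t|\le T$, the unitary $e^{-\ii Ht}$ is implemented to error $\varepsilon$ in depth $O(T\log\log(nT/\varepsilon))$ with $nT\,\mathrm{polylog}(nT/\varepsilon)$ gates.
\end{theorem}

\begin{proof}
Set $\beta_0=2^{-(2R+1)^D}\eta$. For (a), let each cell hold one site and its ancilla, and let $U_\Phi$ be the Clifford circuit that prepares the Bell pairs. Take $B_x=-\frac\beta2U_\Phi^\dagger h_xU_\Phi$. Clifford conjugation preserves the Pauli norm, so Eq.~\eqref{eq:l1} gives $\|B_x\|_4\le\eta$. Since $\ket{\Psi_\beta}\propto U_\Phi E(1)\vac$, Proposition~\ref{prop:weak} applies. For (b), divide $t$ into $k=\lceil2T/\beta_0\rceil$ equal intervals. Apply the proposition to $B_x=-\ii th_x/k$ with error $\varepsilon/k$, and repeat the circuit $k$ times.
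\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $H=-J\sum_iZ_iZ_{i+1}-h\sum_iX_i$ with $J>0$, and let $\beta>0$. There is a $c'>0$, depending only on $\beta J$ and $\beta h$, with the following property. Suppose that a depth-$d$ circuit acts on a product state of any number of qubits, and that $n$ of its outputs are within trace distance $\varepsilon\le1/2$ of $\rho_\beta$. Then
\begin{equation}
 d\ge\tfrac12\log\min\{n,\;c'\log(n/\varepsilon)\}.
\end{equation}
\end{theorem}

The bound applies to every purification of $\rho_\beta$. Together with Theorem~\ref{thm:chain}, it shows that the optimal depth for the Ising chain at fixed temperature is $\Theta(\log\log(n/\varepsilon))$ for $2^{-n}\le\varepsilon\le1/2$. It does not conflict with Ref.~\cite{PSBM}, where correlated randomness is supplied from outside the circuit. The proof in Appendix~\ref{app:lower} is an all-to-all counterpart of the light-cone bound for MPS in Ref.~\cite{Malz}.

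\section{Discussion}

We have determined, up to a constant factor, the worst-case depth of thermal purifications of spin chains at fixed temperature on fully connected hardware. The upper bound replaces the linear depth and numerical validation of Ref.~\cite{Tuysuz} by a doubly logarithmic depth with a proven error. It is also exponentially smaller than the polylogarithmic guarantees of Refs.~\cite{BC,Hakoshima}. By Theorem~\ref{thm:lattice}(b), a subsequent evolution for constant time does not change this scaling. Long-range gates are essential here. Constant-time evolution, for instance, requires depth $\Omega(\log n/\log\log n)$ with geometrically local gates~\cite{Shen}.

Our constants are large, and $c(R,\beta)$ grows very rapidly with $\beta$. We have not optimized them, we report no simulations, and we claim no advantage over the circuits of Ref.~\cite{Tuysuz} at 100 qubits. Reducing the additive constant and the number of work qubits remains open.

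Our theorems also do not cover the ordered phase of the two-dimensional Ising model. Some restriction on the temperature is unavoidable there. If $\langle Z_i\rangle_\beta=0$ and $\langle Z_iZ_j\rangle_\beta\ge\gamma>0$ for all pairs, the argument of Appendix~\ref{app:lower} shows that trace distance below $\gamma/4$ requires depth at least $\frac12\log n$. Whether a single symmetry-broken thermal phase can be prepared in doubly logarithmic depth is a natural next question.

\onecolumngrid
\begin{thebibliography}{99}
\bibitem{Tuysuz} C. T\"uys\"uz, S. Deconihout, E. Rinaldi, and M. Grossi, Thermal state preparation with shallow quantum circuits, arXiv:2611.32388.
\bibitem{BC} T. Bergamaschi and C.-F. Chen, Fast mixing of quantum spin chains at all temperatures, arXiv:2510.08533.
\bibitem{Kim} L. Kim, Rapid mixing of quantum spin chains at any finite temperature, arXiv:2610.01190.
\bibitem{Hakoshima} H. Hakoshima, A. Iwaki, and N. Yoshioka, Polylog-depth quantum thermal simulation via local recovery channels, arXiv:2609.39674.
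\bibitem{PSBM} S. Pilatowsky-Cameo, G. Styliaris, A. Bakshi, and D. Malz, One-dimensional quantum Gibbs states in constant circuit depth, arXiv:2609.35973.
\bibitem{Malz} D. Malz, G. Styliaris, Z.-Y. Wei, and J. I. Cirac, Preparation of matrix product states with log-depth quantum circuits, Phys. Rev. Lett. \textbf{132}, 040404 (2024).
\bibitem{ZWY} Z. Zhang, Q. Wang, and M. Ying, Parallel quantum algorithm for Hamiltonian simulation, Quantum \textbf{8}, 1228 (2024).
\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, Quantum algorithm for simulating real time evolution of lattice Hamiltonians, in \emph{Proceedings of FOCS 2018}, arXiv:1801.03922.
\bibitem{Shen} Z. Shen, Y. Wu, P. Yao, X. Yuan, and Y. Zhang, Toward an optimal quantum algorithm for geometrically local Hamiltonian simulation, arXiv:2610.01839.
\bibitem{KK} Y. Kimura and T. Kuwahara, Clustering theorem in 1D long-range interacting systems at arbitrary temperatures, arXiv:2403.11431.
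\bibitem{Araki} H. Araki, Gibbs states of a one dimensional quantum lattice, Commun. Math. Phys. \textbf{14}, 120 (1969).
\bibitem{Rall} P. Rall, D. Liang, J. Cook, and W. Kretschmer, Simulation of qubit quantum circuits via Pauli propagation, Phys. Rev. A \textbf{99}, 062337 (2019).
\bibitem{BCCKS} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, Simulating Hamiltonian dynamics with a truncated Taylor series, Phys. Rev. Lett. \textbf{114}, 090502 (2015).
\bibitem{BK} F. G. S. L. Brand\~ao and M. J. Kastoryano, Finite correlation length implies efficient preparation of quantum thermal states, Commun. Math. Phys. \textbf{365}, 1 (2019).
\bibitem{BHM} S. Bravyi, M. B. Hastings, and S. Michalakis, Topological quantum order: stability under local perturbations, J. Math. Phys. \textbf{51}, 093512 (2010).
\bibitem{SBM} V. V. Shende, S. S. Bullock, and I. L. Markov, Synthesis of quantum-logic circuits, IEEE Trans. Comput.-Aided Des. \textbf{25}, 1000 (2006).
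\bibitem{BCP} A. Bakshi, S. Choi, and S. Pilatowsky-Cameo, Entanglement in quantum spin chains is strictly finite at any temperature, arXiv:2602.13386.
\bibitem{KS} D. G. Kelly and S. Sherman, General Griffiths' inequalities on correlations in Ising ferromagnets, J. Math. Phys. \textbf{9}, 466 (1968).
\end{thebibliography}

\appendix

\section{Samplers and their coherent implementation}\label{app:samplers}

\subsection{Rules for combining samplers}

A choice among $N$ outcomes with prescribed probabilities takes depth $O(\log N)$. We assign one biased bit to each outcome, with the appropriate conditional probability, and select the first bit that equals one. Listing all pairs $(P,p)$ with $p\le\Lambda$ therefore gives a \emph{table sampler} for any series $F$ on $w$ qubits. It has any desired weight $\lambda\ge\|F\|_s$ and depth $O(w+\log\Lambda)$, and $F$ affects only its biases.

In the rules below, $2\le s\le4$, all operators act on $\Lambda^{O(1)}$ qubits, and finite sums and products have $\Lambda^{O(1)}$ members. Each use of a sampler is an independent copy, and all copies run in parallel. Every rule adds $O(\log\Lambda)$ to the depth and keeps the total-variation error negligible, so the same is true of any bounded number of rules.

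\emph{(i) Sums.} Select a summand with probability proportional to its weight. The weights add.

\emph{(ii) Products.} Sample all factors, multiply the strings, and add the degrees. The weights multiply. Writing strings as $\ii^cX^uZ^v$ with bit vectors $u,v$, we have
\begin{equation}
 \prod_j\ii^{c_j}X^{u_j}Z^{v_j}
 =\ii^{\sum_jc_j}(-1)^{\sum_{j<l}v_j\cdot u_l}X^{\oplus_ju_j}Z^{\oplus_jv_j}.
\end{equation}
These parities and modular sums have logarithmic depth. So does the sum of the degrees, by carry-save addition.

\emph{(iii) Maps on strings.} Adjoints and multiplication by a phase in $\{\pm1,\pm\ii\}$ act on the sampled string and preserve the weight. The same holds for the linear map
\begin{equation}
 \mathcal X(\ii^cX^uZ^v)=\ii^cX^u,\qquad\text{equivalently}\qquad
 \mathcal X(O)=\sum_u\bra uO\vac\,X^u .
 \label{eq:Xmap}
\end{equation}
This map does not enlarge supports, depends only on $O\vac$, and satisfies $\mathcal X(O)\vac=O\vac$.

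\emph{(iv) Thinning.} We may keep a sample with any probability that depends on $p$, and output zero otherwise. This lets us increase the weight or delete all terms with $p<m$. To sample the constant $F(1)$ at the same weight, keep the sample with probability $s^{-p}$ and reset $p$ to zero. The outcomes with $p>\Lambda$, which the circuit has discarded, would have survived with probability at most $2^{-\Lambda}$. Finally, if all nonzero samples have $p\ge m$, keeping them with probability $e^{-(p-m)/\sqrt m}$ gives weight $\lambda e^{-\sqrt m}$ at radius $s^+=se^{-1/\sqrt m}$, because
\begin{equation}
 (t/s)^p=e^{-\sqrt m}\,e^{-(p-m)/\sqrt m}\,(t/s^+)^p .
 \label{eq:shrink}
\end{equation}

\emph{(v) Power series.} If $F$ has weight $\lambda\le1/2$ and the $c_k$ are real with $|c_k|\le1$, then $\sum_{k\ge1}c_kF^k$ has weight $2\lambda$ by (i) and (ii). If $\dot F$ has weight $\lambda'$, the derivative $\sum_kc_k\sum_{j=0}^{k-1}F^j\dot FF^{k-1-j}$ has weight $4\lambda'$. In both cases, orders $k>\Lambda$ are selected with negligible probability and are omitted from the circuit.

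\emph{(vi) Dyson series.} Let $B$ have weight $\lambda$ with $s\lambda\le1/2$. Integrating monomials shows that the $k$th term of the Dyson series for $E$ equals
\begin{equation}
 (s\lambda)^k\,\Ex\Bigl[(t/s)^{p_1+\dots+p_k+k}\,P_k\cdots P_1\prod_{j=1}^k\frac1{p_1+\dots+p_j+j}\Bigr].
\end{equation}
We compute all partial sums in parallel and realize the last product by $k$ independent thinning decisions. Summing over $k$ as in (v) gives a sampler for $E-\id$ of weight $2s\lambda$. The term $k=1$ alone samples $\int_0^tB$ with weight $s\lambda$.

\subsection{Proof of Lemma~\ref{lem:circuit}}

Let $U$ be the unitary. We replace a zero output by $\pm\id$ with a fair random sign. The Boolean circuit then maps its input bits $z$ to a unitary $P(z)\in\mathcal P$, and $A=\Ex\,P(z)$ satisfies $\|A-U/2\|\le\delta$ for a negligible $\delta$.

Each of the $2w+2$ output bits is a formula with $2^{O(d)}$ leaves. We copy the inputs with trees of CNOT gates, evaluate the formulas reversibly, apply the Pauli factors and the phase controlled on the results, and undo the computation. This implements $\sum_z\ket z\bra z\otimes P(z)$ exactly, within the stated depth and size. Conjugating it by the layer of rotations that prepares $\sum_z\sqrt{\Pr(z)}\ket z$ gives a unitary $\mathcal U$ whose block on $z=0$ is $A$.

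Let $\mathcal S=\id-2\ket0\bra0$ act on the register $z$. A tree of Toffoli gates implements it in depth $O(d+\log w)$. Expanding the two reflections shows that the $z=0$ block of $-\mathcal U\mathcal S\mathcal U^\dagger\mathcal S\mathcal U$ is
\begin{equation}
 3A-4AA^\dagger A=U+O(\delta).
\end{equation}
By unitarity, the component of the output with $z\ne0$ has norm $O(\sqrt\delta)$. \qed

\section{Proof of the renormalization step}\label{app:step}

We first construct $W$ and $B^+$ through identities between Taylor series, and then bound the weights. We write $F\equiv F'$ if two series agree through order $t^m$. For a set $J$ of cells, $E_J$ is the evolution generated by $B_J=\sum_{x\in J}B_x$. All implied constants depend only on $D$.

\subsection{Block products}

Let $B$ be any generator of range $R$ and set $\ell=2mR$. For disjoint sets $J,Q$ and a constant operator $O$, the series $F=E_{J\cup Q}\,O\,E_J^{-1}$ obeys
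\begin{equation}
 \dot F=[B_J,F]+B_QF,\qquad F(0)=O.
 \label{eq:cone}
\end{equation}
By induction on $p$, the coefficient of $t^p$ in $F$ is supported within distance $2pR$ of $Q\cup\operatorname{supp}O$, and it involves only terms $B_x$ with $x$ within that distance. Through order $t^m$, the series $F$ therefore does not depend on the part of $J$ farther away than $\ell$.

Tile the lattice by cubes of side $\ell$ and color them by their coordinates modulo seven. Let $Q^{(j)}$ be the set of cells within distance $j\ell$ of the cube $Q$. The sets $Q^{(3)}$ of one color are disjoint. Order the cubes color by color. For a given $Q$, let $J$ be the union of the preceding cubes and put
\begin{equation}
 N=J\cap Q^{(2)},\qquad \bar N=N\cup Q .
\end{equation}
Taking $O=\id$ in Eq.~\eqref{eq:cone} gives
\begin{equation}
 E_{J\cup Q}\equiv E_{\bar N}E_N^{-1}\,E_J .
 \label{eq:block}
\end{equation}
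The gate $E_{\bar N}E_N^{-1}$ is supported in $Q^{(3)}$. The ordered product of these gates is thus a circuit with $7^D$ layers that agrees with $E$ through order $t^m$. We call it the \emph{block product} of $B$.

We also need a formula for a change of frame. Let $\mathcal C(t)$ be any circuit with one invertible gate $u_Q(t)$ on each $Q^{(3)}$, arranged in these layers, and let $\mathcal C_{<Q}$ be the product of the layers applied before $u_Q$. The generator of $\mathcal C^{-1}E$ is
\begin{equation}
 \mathcal C^{-1}B\,\mathcal C-\mathcal C^{-1}\dot{\mathcal C}
 =\sum_x\mathcal C^{-1}B_x\mathcal C-\sum_Q\mathcal C_{<Q}^{-1}\,u_Q^{-1}\dot u_Q\,\mathcal C_{<Q}.
 \label{eq:frame}
\end{equation}
In each summand, all but a bounded number of gates cancel. Assigning the term labeled by $Q$ to one cell of $Q$ makes Eq.~\eqref{eq:frame} a generator of range $O(\ell)$.

\subsection{Unitary gates for the state}

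Now let $B$ be the generator in Lemma~\ref{lem:step}, so that $R=m$ and each $Q^{(3)}$ has side at most $14m^2\le m^3$. We replace each gate of its block product by a unitary that has the same effect on the state.

Fix $Q$, let $\Pi$ project all qubits of $Q^{(1)}$ onto $\ket0$, and put $\ket\chi=E_N^{-1}E_J\vac$. Let $O=\ket1\bra1$ act on any qubit of $Q^{(1)}$. The sets $J$ and $N$ coincide within distance $\ell$ of this qubit. Equation~\eqref{eq:cone}, with the second set empty, then gives $E_NOE_N^{-1}\equiv E_JOE_J^{-1}$. Hence $O\ket\chi\equiv E_N^{-1}E_JO\vac=0$ for every such qubit, which means that $\Pi\ket\chi\equiv\ket\chi$. With Eq.~\eqref{eq:block}, we obtain
\begin{equation}
 E_J\vac\equiv E_N\Pi\ket\chi,\qquad E_{J\cup Q}\vac\equiv E_{\bar N}\Pi\ket\chi .
 \label{eq:chi}
\end{equation}

Define the Gram operator $G_N=\Pi E_N^\dagger E_N\Pi$ and the scalar $g_N=\bra{\mathbf0}G_N\vac$, and likewise for $\bar N$. We claim that
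\begin{equation}
 g_NG_{\bar N}\equiv g_{\bar N}G_N .
 \label{eq:linked}
\end{equation}
To see this, multiply each $B_x$ by a real variable $\zeta_x$. The coefficient of $t^p$ on either side is a polynomial of degree at most $p$ in these variables. It is therefore enough to prove equality when at most $m$ of them are nonzero.

Draw a ball of radius $R$ around each $x$ with $\zeta_x\ne0$, and group overlapping balls into clusters. Call a cluster inner if one of its centers lies in $Q$. Inner clusters lie within distance $(2m-1)R$ of $Q$, and hence inside $Q^{(1)}$. The other clusters contribute the same terms to $B_N$ and $B_{\bar N}$. Thus $E_N=E_{\rm in}E_{\rm out}$ and $E_{\bar N}=\bar E_{\rm in}E_{\rm out}$, where the inner and outer factors have disjoint supports. The projector $\Pi$ reduces the inner factors to scalars. Both Gram operators are then scalar multiples of $\Pi E_{\rm out}^\dagger E_{\rm out}\Pi$, which proves Eq.~\eqref{eq:linked}.

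Next, set
\begin{equation}
 A_N=E_N\Pi+(E_N^\dagger)^{-1}(\id-\Pi),\qquad V_N=A_N(A_N^\dagger A_N)^{-1/2},
 \label{eq:polar}
\end{equation}
and likewise for $\bar N$. The operator $V_N$ is unitary for real $t$. The cross terms in $A_N^\dagger A_N$ vanish, so this operator commutes with $\Pi$ and equals $G_N$ on its range. Consequently $E_N\Pi=V_NG_N^{1/2}$. With $u_Q=V_{\bar N}V_N^\dagger$ and $f=g_{\bar N}/g_N$, Eq.~\eqref{eq:linked} gives
\begin{equation}
 E_{\bar N}\Pi=V_{\bar N}G_{\bar N}^{1/2}\equiv\sqrt f\,V_{\bar N}G_N^{1/2}=\sqrt f\,u_QE_N\Pi .
\end{equation}
By Eq.~\eqref{eq:chi}, $E_{J\cup Q}\vac\equiv\sqrt f\,u_QE_J\vac$. Let $W(t)$ be the ordered product of the gates $u_Q(t)$, and let $W=W(1)$. Then
\begin{equation}
 E(t)\vac\equiv\varphi(t)\,W(t)\vac
 \label{eq:statematch}
\end{equation}
for a scalar series with $\varphi(0)=1$.

\subsection{The residual generator}

Let $B'=\sum_xB'_x$ be the generator of $E'=W(t)^{-1}E$ given by Eq.~\eqref{eq:frame}. Its range is $O(m^2)$. Equation~\eqref{eq:statematch} states that $E'\vac\equiv\varphi\vac$, and differentiating gives $B'\vac=(\dot\varphi/\varphi)\vac+O(t^m)$. By Eq.~\eqref{eq:Xmap},
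\begin{equation}
 \sum_x\mathcal X(B'_x)=(\dot\varphi/\varphi)\,\id+O(t^m).
 \label{eq:creation}
\end{equation}

Consider the generator with terms $B_x^0=B'_x-\mathcal X(B'_x)$, and let $S(t)$ be its block product, with cubes of side $O(m^3)$. Every $B_x^0$ annihilates $\vac$, so $S(t)\vac=\vac$ exactly. By Eq.~\eqref{eq:creation}, $B^0$ differs from the generator of $E'/\varphi$ by $O(t^m)$. Therefore $E'\equiv\varphi S$.

Let $B''=\sum_xB''_x$ be the generator of $E''=S^{-1}E'$, again given by Eq.~\eqref{eq:frame}. Since $E''\equiv\varphi\,\id$, the terms of degree less than $m$ in the $B''_x$ sum to a scalar polynomial. Deleting all of them changes the evolution only by a nonzero scalar. Writing $[\,\cdot\,]_{\ge m}$ for this deletion, we define
\begin{equation}
 B_x^+(t)=S(1)\,[B''_x(t)]_{\ge m}\,S(1)^{-1}.
 \label{eq:Bplus}
\end{equation}
Its range is $O(m^3)$, which is at most $m^4$ when $m_{\min}$ is large. Its evolution satisfies
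\begin{equation}
 E^+(1)\vac\propto S(1)E''(1)S(1)^{-1}\vac=E'(1)\vac=W^{-1}E(1)\vac ,
\end{equation}
as required.

In the anti-Hermitian case, we instead take $W(t)$ to be the block product of $B$, which is already unitary. Then $E'\equiv\id$, so the terms of degree less than $m$ in the $B'_x$ sum to zero. The terms $B_x^+=[B'_x]_{\ge m}$ are anti-Hermitian and generate $E'$ exactly.

\subsection{Weights, convergence, and depth}

Call a series \emph{small} if it has a sampler of radius $s$ and weight $m^{O(1)-a}$ that is obtained from the samplers of the $B_x$ by a bounded number of the rules in Appendix~\ref{app:samplers}. The exponent $O(1)$ does not depend on $a$. Only a bounded number of kinds of small series occur below, so we can choose $a$ to make all their weights at most $1/m$. Call $F$ \emph{mild} if $F(0)=\id$ and $\dot F$ is small. Then $F-\id$ is small by rule (vi), and $F$ has a sampler of weight $2$.

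If $J$ has $m^{O(1)}$ cells, then $B_J$ is small. Rule (vi) and $\dot E_J=B_JE_J$ show that $E_J$ is mild. Adjoints and bounded products of mild series are mild by the Leibniz rule. Inverses and inverse square roots of mild series are mild by rule (v), applied to the binomial series in $F-\id$. The projector $\Pi$ is the average of a uniformly random $Z$ string on $Q^{(1)}$ and thus has weight one.

It follows that $A_N$, $V_N$, and $u_Q$ are mild, as are the gates of the block product of $B$. Each term of Eq.~\eqref{eq:frame} is a small series multiplied by a bounded number of mild ones, so $B'_x$ is small. By rule (iii), $B^0_x$ is small. Hence the gates of $S$ are mild and $B''_x$ is small. All these series converge absolutely for $|t|\le s$, which justifies their evaluation at $t=1$.

By rule (iv), the gates of $W$, the gates of $S(1)$, and their inverses have samplers of weight $2$. Equation~\eqref{eq:Bplus} contains a bounded number of such gates. In both cases of the lemma, $B_x^+$ therefore has a sampler of weight one whose nonzero outcomes have $p\ge m$. Equation~\eqref{eq:shrink} converts it into a sampler of weight $e^{-\sqrt m}$ at radius $s^+$. Samplers of weight $m^{-a}$ for the $B_x$ always exist, so this proves the norm bound.

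Every series above acts on $\kappa m^{O(1)}\le\Lambda^{O(1)}$ qubits, and we have used a bounded number of rules. The depth therefore increases by $O(\log\Lambda)$. We use the same predetermined weights for every $B$, so the added circuitry and the added biases do not depend on $B$. This completes the proof of Lemma~\ref{lem:step}. \qed

\section{Iteration and resource count}\label{app:iterate}

We prove Proposition~\ref{prop:weak}. Let $\phi(m)=\lceil(a\ln m)^2\rceil$. Choose $m_*$ so that $\max\{m_{\min},R\}\le\phi(m)\le m^{1/4}$ for all $m>m_*$, and set $\eta=m_*^{-a}$. Let
\begin{equation}
 \Lambda=\max\{\Lambda_0,\lceil\ln^2(16n/\varepsilon)\rceil\},
\end{equation}
where $\Lambda_0=\Lambda_0(D,R,\kappa)\ge\kappa$ is a sufficiently large integer. Starting from $\Lambda$, apply $\phi$ until the value is at most $m_*$. List the resulting integers in increasing order as $m_1<\dots<m_k=\Lambda$, with $k\ge4$ for large $\Lambda_0$. They satisfy
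\begin{equation}
 \max\{m_{\min},R\}\le m_1\le m_*,\qquad m_i^4\le m_{i+1},\qquad e^{-\sqrt{m_i}}\le m_{i+1}^{-a}.
\end{equation}
Since $m_1\ge16$, we also have $\sum_im_i^{-1/2}<\ln2$, so a radius that starts at four stays above two. We can therefore apply Lemma~\ref{lem:step} at the orders $m_1,\dots,m_k$ in turn. This gives
\begin{equation}
 E(1)\vac\propto W_1W_2\cdots W_k\,E_{\rm res}(1)\vac,\qquad
 \|E_{\rm res}(1)-\id\|\le\exp\bigl(ne^{-\sqrt\Lambda}\bigr)-1\le\varepsilon/8 .
\end{equation}
Dropping $E_{\rm res}$ changes the normalized state by at most $\varepsilon/4$. In the anti-Hermitian case the factorization is an operator identity, and the same bound holds for every input.

\emph{Early steps.} We have $m_{k-3}=\phi(\phi(\phi(\Lambda)))=O((\log\log\log\Lambda)^2)$. The gates of $W_1,\dots,W_{k-3}$, and the terms of the generator that remains after them, thus act on at most
\begin{equation}
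 w=\kappa\,(\log\log\log\Lambda)^{O(1)}
\end{equation}
qubits. At fixed $\kappa$, this is $o(\log\log\Lambda)$. Any unitary on $w$ qubits has an exact circuit of $O(4^w)$ gates with a fixed arrangement of CNOT gates~\cite{SBM}. Since $k\le m_{k-3}+3$, the early steps have total depth $O(k4^w)$, which is at most $\log\Lambda$ for large $\Lambda_0$.

\emph{Last three steps.} The terms of the remaining generator have table samplers of depth $O(w+\log\Lambda)=O(\log\Lambda)$. Three applications of Lemma~\ref{lem:step} give samplers of weight $2$ and depth $O(\log\Lambda)$ for all gates of $W_{k-2}$, $W_{k-1}$, and $W_k$. We implement these gates by Lemma~\ref{lem:circuit}, each with its own work qubits. They form $3\cdot7^D$ layers, and there are at most $3n$ of them. Their errors sum to at most $n\Lambda^{O(1)}2^{-\Lambda/2}$. This is below $\varepsilon/2$ for large $\Lambda_0$, because $n/\varepsilon\le e^{\sqrt\Lambda}$.

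The complete circuit has depth $O(\log\Lambda)$ and size $n\Lambda^{O(1)}$, with implied constants that depend only on $D$. Substituting the value of $\Lambda$ gives the stated bounds, with $\Lambda_0$ absorbed into $c$. The generator affects only the single-qubit gates of the early steps and the biases of the tables.

\emph{Classical computation.} For the early steps, we compute Taylor coefficients through degree $\Lambda$ of matrices of dimension at most $\Lambda$, using $O(\Lambda)$ bits of precision. Higher coefficients influence lower ones only through evaluation at $t=1$, where omitting them causes an error $O(2^{-\Lambda})$. Step $i$ consists of sums, products, and power series evaluated near the identity, so it amplifies errors in the norm $\|\cdot\|_s$ by at most $m_i^{O(1)}$. The product of these factors is $\Lambda^{O(1)}$. The gates and the table probabilities are therefore obtained with negligible error in time $\Lambda^{O(1)}$ per cell. The last three steps require only writing down the circuits of Appendix~\ref{app:samplers}. \qed

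\section{Reduction of a spin chain to a weak generator}\label{app:chain}

We prove Eq.~\eqref{eq:reduction} and Theorem~\ref{thm:chain}. The argument combines Araki's locality estimate~\cite{Araki} with the polar decomposition used for MPS in Ref.~\cite{Malz}. A related splitting of the Gibbs operator into local factors and a quasilocal perturbation of the identity appears in Refs.~\cite{BCP,PSBM}.

We group qubits into sites, padding with idle qubits if necessary, and rescale $\beta$. We may then assume that $H$ is a nearest-neighbor chain with $q$ qubits per site and bond terms of norm at most one. The constants $c_1,c_2,\dots$ below depend only on $\beta$ and $q$.

\subsection{Locality in imaginary time}

Let $h$ be a bond term and let $H'$ be a sum of some of the bond terms. Let $H'_r$ be the part of $H'$ inside the window of $2r$ sites centered on the bond of $h$. For complex $|\tau|\le4\beta$ and $r\ge1$,
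\begin{equation}
 \|e^{\tau H'}he^{-\tau H'}\|\le c_1,\qquad
 \|e^{\tau H'}he^{-\tau H'}-e^{\tau H'_r}he^{-\tau H'_r}\|\le c_1^{\,r}/r!\,.
 \label{eq:araki}
\end{equation}
For completeness, we recall the proof. Expand in nested commutators. In a nonzero term, each new bond either lies inside the current interval of support or extends it by one site. At order $k$, at most $\binom ku2^u(u+1)^{k-u}$ sequences have exactly $u$ extensions, and each commutator has norm at most $2^k$. Summed over $k$, these sequences contribute at most $(4|\tau|)^ue^{2|\tau|(u+1)}/u!$. Sequences with $u<r$ stay inside the window and occur in both series. Summing over $u\ge0$ and over $u\ge r$ gives the two bounds.

Fix integers $r\ge1$ and $\theta\ge3$, to be chosen below. Cut the chain into blocks with lengths between $\theta r$ and $2\theta r$. A chain shorter than $\theta r$ has bounded size and is prepared by direct synthesis. Write $H=H_0+\sum_jh_j$, where $h_j$ is the bond between blocks $j$ and $j+1$. Let $I_j$ be the window of $2r$ sites around this bond, and let $H_{0,j}$ be the part of $H_0$ inside $I_j$. The windows are disjoint. Define
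\begin{equation}
 F(\tau)=\prod_je^{\tau H_{0,j}}e^{-\tau(H_{0,j}+h_j)},\qquad
 e^{-\tau H}=e^{-\tau H_0}F(\tau)\,\mathcal R(\tau).
\end{equation}
Differentiating gives
\begin{equation}
 \frac{d\mathcal R}{d\tau}=\sum_jF^{-1}\delta_jF\;\mathcal R,\qquad
 \delta_j(\tau)=e^{\tau H_{0,j}}h_je^{-\tau H_{0,j}}-e^{\tau H_0}h_je^{-\tau H_0}.
\end{equation}
The operator $\delta_j$ acts on blocks $j$ and $j+1$, and its norm is at most $c_1^r/r!$ by Eq.~\eqref{eq:araki}.

\subsection{Polar decomposition of a block}

Consider a block $b$ with Hamiltonian $H_b$. Its ends are its first $r$ and last $r$ sites, and the remaining sites form its middle. Let $\sigma$ be the marginal of the Gibbs state of $H_b$ on the two ends, and let $\sigma_L$ and $\sigma_R$ be the marginals on each end.

For a vector $\ket v$ on the ends and their ancillas, consider the map $\ket v\mapsto e^{-\beta H_b/2}\ket v\ket\Phi_{\rm mid}$. Its Gram operator is proportional to $\Tr_{\rm mid}e^{-\beta H_b}$, and hence to $\sigma$. By polar decomposition, there is a unitary $V_b$ on the block and its ancillas such that
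\begin{equation}
 e^{-\beta H_b/2}\ket v\ket\Phi_{\rm mid}\propto V_b\,\sigma^{1/2}\ket v\ket{\mathbf0}_{\rm mid},
 \label{eq:blockpolar}
\end{equation}
with a constant independent of $\ket v$.

We now show that $\sigma^{1/2}$ nearly factorizes. Expanding in Pauli strings and applying Eq.~\eqref{eq:cluster} to $H_b$ gives
\begin{equation}
 \|\sigma-\sigma_L\otimes\sigma_R\|\le\alpha\,4^{qr}e^{-\mu(\theta-2)r}.
\end{equation}
To bound $\sigma_L$ from below, let $H'$ be $H_b$ without the bond that joins the left end to the middle. The first bound in Eq.~\eqref{eq:araki} and Gr\"onwall's inequality show that $M=e^{\beta H'/2}e^{-\beta H_b/2}$ and its inverse have norm at most $c_2=e^{\beta c_1/2}$. Since $e^{-\beta H_b}=e^{-\beta H'/2}MM^\dagger e^{-\beta H'/2}$, we have
\begin{equation}
 c_2^{-2}e^{-\beta H'}\le e^{-\beta H_b}\le c_2^2e^{-\beta H'}.
\end{equation}
Normalizing and taking the partial trace gives $\sigma_L\ge c_2^{-4}e^{-2\beta r}2^{-qr}\ge c_3^{-r}$. The same bound holds for $\sigma_R$.

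For positive operators, $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$. Hence
\begin{equation}
 \bigl\|\sigma^{1/2}(\sigma_L\otimes\sigma_R)^{-1/2}-\id\bigr\|\le\bigl(c_4e^{-\mu(\theta-2)/2}\bigr)^r .
\end{equation}
We fix $\theta$, independently of $r$, so that the right side is at most $2^{-9qr}$. The power series of the logarithm then gives an operator $K_b$ on the two ends with
\begin{equation}
 \sigma^{1/2}=e^{K_b}(\sigma_L\otimes\sigma_R)^{1/2},\qquad\|K_b\|\le2^{1-9qr}.
 \label{eq:Kb}
\end{equation}

\subsection{The weak generator}

Let $V=\prod_bV_b$ and $K=\sum_bK_b$. Apply $F(\beta/2)$, followed by all the factors $\sigma_L^{1/2}$ and $\sigma_R^{1/2}$, to the Bell pairs on the ends of the blocks. The result is a product vector over the windows $I_j$ and the two outer ends of the chain. It is therefore proportional to $\Omega\vac$, where $\Omega$ is a product of unitaries on these regions and their ancillas. Equations~\eqref{eq:blockpolar} and~\eqref{eq:Kb} give
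\begin{equation}
 e^{-\beta H_0/2}F(\beta/2)\ket\Phi\propto Ve^{K}\Omega\vac .
 \label{eq:mps}
\end{equation}

Define
\begin{equation}
 \Gamma(t)=\Omega^\dagger e^{(t-1)K}V^\dagger e^{-\beta H_0/2}F(\beta/2),\qquad
 E(t)=\Gamma(t)\,\mathcal R(\beta t/2)\,\Gamma(0)^{-1}.
\end{equation}
Then $E(0)=\id$, and Eq.~\eqref{eq:mps} states that $\Gamma(0)^{-1}\vac\propto\ket\Phi$. Thus $V\Omega E(1)\vac\propto e^{-\beta H/2}\ket\Phi$, which is Eq.~\eqref{eq:reduction}. With $\tau=\beta t/2$, the generator of $E$ is
\begin{equation}
 B(t)=\sum_b\Omega^\dagger K_b\Omega+\frac\beta2\sum_j\Gamma(t)F(\tau)^{-1}\delta_j(\tau)F(\tau)\Gamma(t)^{-1}.
\end{equation}

We take each block, together with its ancillas, as one cell, so that $\kappa\le4q\theta r$. A term of the first sum acts on at most two windows and their ancillas, that is, on at most $8qr$ qubits. By Eqs.~\eqref{eq:l1} and~\eqref{eq:Kb}, its norm $\|\cdot\|_4$ is at most $2^{2-qr}$.

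In the second sum, conjugation by the two factors $F$ extends the support of $\delta_j$ to at most blocks $j-1,\dots,j+2$. The next three factors act within blocks, and $\Omega$ extends the support to at most blocks $j-2,\dots,j+3$. Only a bounded number of local factors fail to cancel. For complex $|t|\le8$, each of them and its inverse has norm $e^{O(\theta r)}$. Cauchy's estimate on the circle $|t|=8$ and Eq.~\eqref{eq:l1} therefore bound the norm $\|\cdot\|_4$ of the term by $c_5^{\,r}/r!$.

Assigning the terms labeled by $b$ and $j$ to the corresponding cells gives a generator of range three with
\begin{equation}
 \|B_x\|_4\le2^{2-qr}+c_5^{\,r}/r!\,.
\end{equation}
The threshold $\eta$ of Proposition~\ref{prop:weak} for $D=1$ and range three is an absolute constant. We fix $r=r(\beta,q)$ so that this bound is at most $\eta$. The proposition then prepares the normalized state $E(1)\vac$, and exact synthesis of $\Omega$ and $V$ adds a depth that depends only on $\beta$ and $q$.

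All matrices in this appendix have bounded dimension, and those that we invert have bounded condition number. The required Taylor coefficients and gates are thus computed in polylogarithmic time per cell. All constants are uniform in $H$, so the layout does not depend on $H$. An inverse temperature $\beta'\le\beta$ is treated by replacing $H$ with $(\beta'/\beta)H$. This proves Theorem~\ref{thm:chain}. \qed

\section{Lower bound for the Ising chain}\label{app:lower}

We prove Theorem~\ref{thm:lower}. Measure the $n$ qubits in the $Z$ basis, with outcomes $z_i=\pm1$. Write $\langle\cdot\rangle_\beta$ and $\langle\cdot\rangle_{\rm out}$ for averages in the Gibbs state and in the circuit output. The two distributions are within total-variation distance $\varepsilon$.

Spin-flip symmetry gives $\langle z_i\rangle_\beta=0$. Conjugation by $\prod_iZ_i$ lets us assume $h\ge0$. By the Trotter formula, the thermal distribution is then a limit of marginals of classical ferromagnetic Ising models. The Griffiths inequalities~\cite{KS} imply that $\langle z_iz_j\rangle\ge\langle z_iz_l\rangle\langle z_lz_j\rangle$ in such models and that correlations do not increase when couplings are removed. Hence
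\begin{equation}
 \langle z_iz_j\rangle_\beta\ge\gamma^{|i-j|},
\end{equation}
where $\gamma\le1$ is the correlator of the two-site chain. We have $\gamma>0$ because the two-site partition function $2\cosh\beta J+2\cosh(\beta\sqrt{J^2+4h^2})$ has a positive derivative in $J$.

Call two outputs linked if their backward light cones share an input qubit. Two sets of outputs with no link between them are independent. A backward light cone contains at most $2^d$ inputs, and each input reaches at most $2^d$ outputs. Each output is therefore linked to at most $\Delta=4^d$ outputs, including itself.

If $\Delta\ge n$, there is nothing to prove. Otherwise, the chain contains $g=\lfloor n/(\Delta+1)\rfloor\ge n/(4\Delta)$ disjoint intervals of $\Delta+1$ sites. The $k$th interval contains an unlinked pair $i,j$, for which $\langle z_iz_j\rangle_{\rm out}=\langle z_i\rangle_{\rm out}\langle z_j\rangle_{\rm out}$. If $|\langle z_i\rangle_{\rm out}|\le\gamma^\Delta/2$, set $f_k=z_iz_j$. Otherwise set $f_k=\pm z_i$, with the sign opposite to that of $\langle z_i\rangle_{\rm out}$. In both cases,
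\begin{equation}
 \langle f_k\rangle_\beta-\langle f_k\rangle_{\rm out}\ge\gamma^\Delta/2 .
\end{equation}
Since $|f_k|=1$, this already gives $\gamma^\Delta\le4\varepsilon$.

Now consider $f=\sum_kf_k$, whose two means differ by at least $g\gamma^\Delta/2$. In the circuit output, each $f_k$ is correlated with at most $2\Delta$ of the summands, so the variance of $f$ is at most $2\Delta g$. In the Gibbs state, the variance is $O(g)$ by Eq.~\eqref{eq:cluster}. If the means differed by more than three times the sum of the standard deviations, Chebyshev's inequality would give a total-variation distance of at least $7/9>\varepsilon$. Therefore
\begin{equation}
 \gamma^\Delta=O\bigl(\sqrt{\Delta/g}\bigr)=O\bigl(\Delta/\sqrt n\bigr).
\end{equation}
Multiplying the square of this bound by $\gamma^\Delta\le4\varepsilon$ gives $n/\varepsilon=O(\Delta^2\gamma^{-3\Delta})$. Hence $4^d=\Delta\ge c'\log(n/\varepsilon)$. \qed

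\end{document}
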